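\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\F}{{\cal F}}

\begin{document}

\begin{center}
{\large\bf Exact phase structure of magnetized black holes\\ in non-linear electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the local thermodynamic stability of magnetized black holes in the non-linear electrodynamics ${\cal L}=-\F/[1+(\beta\F)^\gamma]$ for all $\beta,\gamma>0$ and all charges. At fixed charge the heat capacity diverges at no more than three horizon radii, and the thresholds at which this number changes are found in closed form. A first-order transition between two locally stable, asymptotically flat black holes occurs for some charge if and only if $\sqrt3-5/4<\gamma<1/2$. Its coexistence line ends at an explicit critical point. Black holes that are stable under the exchange of both heat and charge exist if and only if $\gamma<1/2$. The fixed-charge results follow from a necessary and sufficient criterion that holds for an infinite-dimensional class of Lagrangians.
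\end{abstract}

\section{Introduction}

A charged black hole (BH) can have a positive heat capacity. For the Reissner--Nordstr\"om solution this happens between the extremal radius and a single radius at which the heat capacity diverges, the Davies point \cite{Davies}. These BHs are still unstable when the charge can fluctuate. First-order transitions between a small and a large BH are familiar in anti-de Sitter space \cite{Chamblin}.

Non-linear electrodynamics (NLED), which goes back to Born and Infeld \cite{Born}, changes this picture at strong fields. Kruglov \cite{Kruglov1} proposed a model with two parameters $\beta$ and $\gamma$ and examined its magnetized BHs at $\gamma=1/2$ and $3/4$. For $\gamma=1$ see \cite{Kruglov2}. Redekar, Kumbhar, Das and Rajpure \cite{Redekar} let $\gamma$ vary between $0$ and $1$ and read off regions of stability from surface plots, with the charge and $\beta$ set to one. They found that the temperature stays positive for $\gamma\geq0.57$, and that the heat capacity diverges at horizon radii between about $1.1$ and $1.6$.

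For general NLED, Diaz-Alonso and Rubiera-Garcia \cite{Diaz} classified the thermodynamics by the weak- and strong-field limits of the Lagrangian, and suggested that van der Waals-like transitions may be present in some families. Russo and Townsend \cite{Russo} classified the horizons of causal theories. Liang et al.\ \cite{Liang} surveyed the extrema of the temperature numerically in another model and found up to two. First-order transitions of NLED BHs have been studied in anti-de Sitter space and in a cavity \cite{Wang}. Asymptotically flat BHs that are stable under charge exchange have been reported for pure power Lagrangians, which have no Maxwell limit \cite{Gonzalez}, for a non-linear correction to Maxwell theory \cite{Topological}, and in dilaton gravity \cite{Astefanesei}.

Here we solve the problem of \cite{Redekar} exactly, on the whole parameter space. The solution contains two regimes that were not seen there: a first-order transition that needs neither a cosmological constant nor a cavity, and a region of stability under charge exchange. The method is to use the logarithmic slope of the energy density as the radial variable. Counting Davies points then reduces to comparing a concave function with a fixed parabola.

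Section 2 introduces the model and a wider class that contains it. Section 3 describes the BHs, and Section 4 collects their thermodynamic parameters. The results are stated and proved in Section 5 and summarized in Section 6. We take $c=\hbar=k_B=1$ and signature $(-,+,+,+)$.

\section{Non-linear Electrodynamics (NLED) model}

The model of \cite{Kruglov1,Redekar} is
\begin{equation}\label{lag}
{\cal L}=-\frac{\F}{1+(\beta\F)^\gamma},\qquad \F=\frac14F_{\mu\nu}F^{\mu\nu},\qquad \beta,\gamma>0 .
\end{equation}
We use only purely magnetic fields. For these $\F>0$, and the energy density is proportional to $\rho=-{\cal L}$.

For any Lagrangian with $\rho>0$ and a scale $\beta$, define
\begin{equation}\label{defs}
x=(\beta\F)^{-1/4},\qquad w=\beta x^2\rho,\qquad b=2+\frac{\dot w}{w},\qquad \sigma=-\dot b ,
\end{equation}
where a dot means $x\,d/dx$. Maxwell theory has $w=x^{-2}$ and $b=0$. We call a theory \emph{concave} if it has two properties:
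\begin{enumerate}
\item[(i)] $\sigma>0$, and $b$ decreases from a finite value $b_0$ at $x=0$ to $0$ at $x=\infty$;
\item[(ii)] $\sigma$ is a concave function of $b$ on $(0,b_0)$.
\end{enumerate}
Then $\sigma\to0$ at both ends of $(0,b_0)$, since otherwise $b$ would reach an end at a finite value of $\ln x$. Conversely, any positive concave $\sigma$ that is Lipschitz and vanishes at both ends defines such a theory, by integration of (\ref{defs}).

With $k=4\gamma$, the model (\ref{lag}) has
\begin{equation}\label{model}
w=\frac{x^{k-2}}{1+x^k},\qquad b=\frac{k}{1+x^k},\qquad \sigma=b(k-b),\qquad b_0=k ,
\end{equation}
so it is concave. Two further examples are
\begin{align}
\rho&=\frac{\F}{[1+(\beta\F)^\gamma]^\delta}: & \sigma&=b\Big(k-\frac b\delta\Big), & b_0&=k\delta,\label{delta}\\
\rho&=\frac{\sqrt{1+2\beta\F}-1}{\beta}: & \sigma&=\frac12\,b(2-b)(4-b), & b_0&=2 .\label{BI}
\end{align}
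Here $\delta>0$, and the second line is Born--Infeld theory.

\section{Magnetized black holes}

We take the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left(\frac{R}{16\pi G}+\frac{\cal L}{4\pi}\right),
\end{equation}
normalized so that the mass function obeys $dm/dr=r^2\rho$, as in \cite{Kruglov1,Redekar}. The static solution with magnetic charge $q>0$ has $\F=q^2/(2r^4)$ and \cite{Bronnikov}
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\nonumber\\
f=1-\frac{2Gm(r)}{r},\qquad m(r)=M-\int_r^\infty\rho\,\bar r^2\,d\bar r .
\end{gather}
The total mass $M$ is a free integration constant. Imposing $m(0)=0$, as in \cite{Kruglov1}, would fix the horizon radius in terms of $q$, $\beta$ and $G$. We leave $M$ free, so that the horizon can move at fixed charge in a fixed theory.

Put
\begin{equation}
\ell=\Big(\frac{\beta q^2}{2}\Big)^{1/4},\qquad \lambda=\frac{\sqrt2\,Gq}{\sqrt\beta},\qquad W(x)=\int_x^\infty w(\bar x)\,d\bar x .
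\end{equation}
Then $x=r/\ell$ and $2Gr^2\rho=\lambda w$. The number $\lambda$ is the dimensionless charge, and the choice $G=q=\beta=1$ of \cite{Redekar} is $\lambda=\sqrt2$. A horizon at $r_+=\ell x$ has
\begin{equation}\label{mass}
2GM=\ell\,[x+\lambda W(x)] .
\end{equation}

For $\gamma\leq1/2$ the BHs of (\ref{lag}) are linearly stable outside the horizon. Sufficient conditions for this are $\rho>0$, $\rho_\F>0$ and $0<f(1+2\F\rho_{\F\F}/\rho_\F)<3$ in the exterior \cite{Moreno,Nomura}. From (\ref{defs}),
\begin{equation}\label{K}
\F\rho_\F=\frac{4-b}{4}\rho,\qquad 1+\frac{2\F\rho_{\F\F}}{\rho_\F}=\frac{K}{2(4-b)},\qquad K=(2-b)(4-b)-\sigma .
\end{equation}
In the model $K=2(2-b)^2+(2-k)b$, which lies strictly between $0$ and $2(4-b)$ when $b<k\leq2$. Also $0<f<1$ in the exterior, because $m$ is positive and increasing there. All three conditions therefore hold.

\section{Thermodynamic Parameters}

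From now on $x=r_+/\ell$ labels the horizon, and $G$, $\beta$, $\gamma$ are held fixed.

\medskip
$\bullet$ The entropy and the Hawking temperature $T_H=f'(r_+)/4\pi$ are
\begin{equation}\label{T}
S=\frac{\pi r_+^2}{G},\qquad T_H=\frac{\theta(x)}{4\pi\ell},\qquad \theta=\frac{1-\lambda w}{x} .
\end{equation}
Equation (\ref{mass}) gives $dM=T_H\,dS$ at fixed $q$. A zero of $T_H$ is a degenerate horizon, and a horizon with $T_H<0$ is an inner one.

\medskip
$\bullet$ The heat capacity at fixed charge follows from $\dot w=(b-2)w$:
\begin{equation}\label{C}
\frac{d\theta}{dx}=\frac{\lambda D-1}{x^2},\qquad C_q=\frac{2\pi r_+^2}{G}\,\frac{1-\lambda w}{\lambda D-1},\qquad D=(3-b)w .
\end{equation}
A \emph{Davies point} is a radius with $T_H>0$ and $\lambda D=1$. We call a BH \emph{stable} if $T_H>0$ and $C_q>0$, that is, if
\begin{equation}\label{stable}
\lambda w<1<\lambda D .
\end{equation}
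Both conditions force $b<2$. We may therefore work on the half-line $H=\{x:b(x)<2\}$. On $H$ the function $w$ decreases strictly to zero and $D>w$. Hence every solution of $\lambda D=1$ in $H$ is a Davies point. Moreover, if $x\in H$ and $\lambda w(x)<1$, the right side of (\ref{mass}) increases on $[x,\infty)$, so $x$ is the outermost horizon.

\medskip
$\bullet$ The free energy is $A=M-T_HS$. Two BHs $x_s<x_l$ with the same charge and the same temperature $\theta=\tau$ satisfy, by the first law,
\begin{equation}\label{area}
A_l-A_s=\frac{\ell}{2G}\,\Delta,\qquad \Delta=\int_{x_s}^{x_l}(\theta-\tau)\,x\,dx .
\end{equation}
The equation $\Delta=0$ is Maxwell's equal-area rule.

\medskip
$\bullet$ We call a BH \emph{fully stable} if $T_H>0$ and the Hessian of $M(S,q)$ is positive definite. This is local stability under the exchange of both heat and charge. Put
\begin{equation}\label{V}
V=\frac{W}{xw},\qquad N=3V+5-b,\qquad\text{so that}\qquad \dot V=-1+(1-b)V .
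\end{equation}
Since $\ell\propto q^{1/2}$, $\lambda\propto q$ and $S\propto r_+^2$, equation (\ref{mass}) gives
\[
4GS\,M_S=r_+(1-\lambda w),\qquad 4Gq\,M_q=r_+\lambda w\,(3V+1).
\]
Differentiating once more,
\begin{equation}
\begin{pmatrix}S^2M_{SS}&Sq\,M_{Sq}\\ Sq\,M_{Sq}&q^2M_{qq}\end{pmatrix}
=\frac{r_+}{8G}\begin{pmatrix}\lambda D-1&-(4-b)\lambda w\\ -(4-b)\lambda w&N\lambda w\end{pmatrix}.
\end{equation}
A fully stable BH is stable, so it lies in $H$, where $N>0$. Full stability is therefore equivalent to $x\in H$ together with
\begin{equation}\label{full}
\lambda w<1<\lambda U,\qquad U=(1+\omega)w,\qquad \omega=2-b-\frac{(4-b)^2}{N} .
\end{equation}

\section{Exact analysis}

\subsection{Davies points and the first-order transition}

Differentiating $D=(3-b)w$ gives the identity
\begin{equation}\label{Ddot}
\dot D=w\,\chi(b),\qquad \chi(b)=\sigma(b)-(2-b)(3-b).
\end{equation}
In a concave theory $\chi$ is strictly concave.

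\begin{result}\label{R1}
The following hold in every concave theory.
\begin{enumerate}
\item[(a)] At each charge there are at most three Davies points.
\item[(b)] Three Davies points occur for some charge if and only if $b_0<2$ and $\chi>0$ somewhere. Otherwise the stable radii at each charge form at most one interval.
\item[(c)] Suppose $b_0<2$ and $\chi>0$ somewhere. Then $\chi$ has two zeros $b_1>b_2$, at radii $x_1<x_2$. Put $\lambda_i=1/D(x_i)$. There are three Davies points exactly when $\lambda_2<\lambda<\lambda_1$, and the stable BHs then form a small branch and a large branch.
\item[(d)] In that case there is a unique $\lambda_z\in(\lambda_2,\lambda_1)$ such that the two branches reach equal free energy at a common temperature if and only if $\lambda_z<\lambda<\lambda_1$. This temperature is unique. The small branch has the lower free energy below it, and the large branch above it. As $\lambda\to\lambda_1$ the two phases merge at the critical point
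\begin{equation}\label{crit}
r_c=\ell x_1,\qquad T_c=\frac{1}{4\pi r_c}\,\frac{2-b_1}{3-b_1}.
\end{equation}
\end{enumerate}
\end{result}

\begin{proof}
On $H$ the variable $b$ runs over $(0,\min(b_0,2))$. The strictly concave function $\chi$ has at most two zeros there, and $\chi\to-6$ as $b\to0$. Also $D\to0$ as $x\to\infty$. There are three cases.

If $\chi\leq0$ throughout, $D$ decreases strictly on $H$.

If $\chi>0$ somewhere and $b_0\geq2$, the limit of $\chi$ at $b=2$ is non-negative. By concavity $\chi>0$ exactly on an interval $(b_2,2)$. Thus $D$ rises to one maximum on $H$ and then falls.

In these two cases $\lambda D=1$ has at most two solutions in $H$. The set (\ref{stable}) is the intersection of an interval with a half-line, so it is an interval.

If $\chi>0$ somewhere and $b_0<2$, the limit of $\chi$ at $b_0$ is negative, so $\chi$ has two zeros. Now $H=(0,\infty)$, and $\dot w/w\leq b_0-2<0$ shows that $w,D\to\infty$ as $x\to0$. Hence $D$ falls from infinity to a minimum at $x_1$, rises to a maximum at $x_2$, and falls to zero. The equation $\lambda D=1$ has three solutions
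\[
\xi_1<x_1<\xi_2<x_2<\xi_3
\]
exactly when $\lambda_2<\lambda<\lambda_1$, and fewer otherwise. Let $x_e<\xi_1$ be the unique zero of $\theta$. The stable branches are $(x_e,\xi_1)$ and $(\xi_2,\xi_3)$. This proves (a), (b) and (c).

For (d), write $\theta_j=\theta(\xi_j)>0$. The small branch covers the temperatures $(0,\theta_1)$ and the large branch covers $(\theta_2,\theta_3)$. For $\theta_2\leq\tau\leq\min(\theta_1,\theta_3)$, let $x_s$ and $x_l$ be the radii with $\theta=\tau$ on the closures of the two branches. By (\ref{area}),
\[
\frac{d\Delta}{d\tau}=-\frac{x_l^2-x_s^2}{2}<0 .
\]
Further, $\Delta(\theta_2)>0$ because $\theta>\theta_2$ on $(x_s,\xi_2)$. So $\Delta$ has at most one zero, and it changes from positive to negative there.

If $\theta_1\leq\theta_3$, then $\Delta(\theta_1)<0$ because $\theta<\theta_1$ on $(\xi_1,x_l)$, and the zero exists. If $\theta_1>\theta_3$, there is a zero in $(\theta_2,\theta_3)$ if and only if $J=\Delta(\theta_3)$ is negative.

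It remains to follow these conditions in $\lambda$. The function $h=w/x$ decreases strictly, and $\partial_\lambda\theta=-h$. Since $d\theta/dx=0$ at each $\xi_j$,
\[
\frac{d}{d\lambda}(\theta_1-\theta_3)=h(\xi_3)-h(\xi_1)<0 .
\]
At $\lambda=\lambda_2$ the points $\xi_2,\xi_3$ merge, so $\theta_1>\theta_2=\theta_3$. At $\lambda=\lambda_1$ the points $\xi_1,\xi_2$ merge, so $\theta_1=\theta_2<\theta_3$. Hence $\theta_1>\theta_3$ exactly on an interval $(\lambda_2,\lambda')$ with $\lambda'<\lambda_1$.

The integrand of $J$ vanishes at both endpoints, so on this interval
\[
\frac{dJ}{d\lambda}=\int_{x_s}^{\xi_3}[h(\xi_3)-h(x)]\,x\,dx<0 .
\]
Moreover $J$ extends continuously to both ends, with $J(\lambda_2)=\Delta(\theta_2)>0$ and $J(\lambda')=\Delta(\theta_1)<0$. Thus $J$ has exactly one zero $\lambda_z$, and the free energies cross precisely for $\lambda_z<\lambda<\lambda_1$. The entropy jumps at the crossing, so the transition is of first order.

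As $\lambda\to\lambda_1$, the crossing temperature is squeezed between $\theta_2$ and $\theta_1$, which both tend to $\theta(x_1)$. At $\lambda=\lambda_1$ the function $\theta$ increases strictly on $(0,\xi_3)$, so $x_s$ and $x_l$ both tend to $x_1$. Inserting $\lambda w=1/(3-b_1)$ in (\ref{T}) gives (\ref{crit}).
\end{proof}

\subsection{The phase diagram in $\gamma$ and the charge}

For the model (\ref{lag}), equation (\ref{model}) gives
\begin{equation}\label{chi}
\chi=-2b^2+(k+5)b-6,\qquad D=\frac{(3-b)(k-b)}{k\,x^2}.
\end{equation}
Let
\[
\gamma_*=\sqrt3-\frac54\simeq0.482 .
\]
For $\gamma>\gamma_*$ define
\begin{equation}\label{lams}
b_{1,2}=\frac{k+5\pm\sqrt{(k+5)^2-48}}{4},\qquad
\lambda_i=\frac{k\,(k/b_i-1)^{2/k}}{(3-b_i)(k-b_i)},
\end{equation}
where $\lambda_1$ is used only for $k<2$. For $k\geq2$ define also
\begin{equation}
\lambda_0=\frac k2\Big(\frac k2-1\Big)^{(2-k)/k},\qquad\text{with }\lambda_0=1\text{ at }k=2 .
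\end{equation}

\begin{result}\label{R2}
In the model (\ref{lag}) the Davies points $\xi_1<\xi_2<\dots$ and the stable radii are as follows. Here $x_e$ is the largest zero of $T_H$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\gamma$ & charge & Davies points & stable radii\\ \hline
$0<\gamma\leq\gamma_*$ & any & $1$ & $(x_e,\xi_1)$\\ \hline
$\gamma_*<\gamma<1/2$ & $\lambda<\lambda_2$ or $\lambda>\lambda_1$ & $1$ & $(x_e,\xi_1)$\\
 & $\lambda_2<\lambda<\lambda_1$ & $3$ & $(x_e,\xi_1)\cup(\xi_2,\xi_3)$\\ \hline
$\gamma\geq1/2$ & $\lambda<\lambda_2$ & $0$ & none\\
 & $\lambda_2<\lambda<\lambda_0$ & $2$ & $(\xi_1,\xi_2)$\\
 & $\lambda>\lambda_0$ & $1$ & $(x_e,\xi_1)$\\ \hline
\end{tabular}
\end{center}
Two stable BHs coexist at a first-order transition, for some charge, if and only if
\begin{equation}
\sqrt3-\frac54<\gamma<\frac12 .
\end{equation}
The critical point is given by (\ref{crit}) at $\lambda=\lambda_1$, with $x_1=(k/b_1-1)^{1/k}$.
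\end{result}

\begin{proof}
For $k<2$ the function $w$ decreases from infinity to zero, so $x_e$ exists at every charge.

The discriminant of $\chi$ is $(k+5)^2-48$. For $k\leq4\sqrt3-5$ we therefore have $\chi\leq0$, and $D$ decreases from infinity to zero. This is the first row.

For $4\sqrt3-5<k<2$ the maximum of $\chi$ is positive. It lies at $b=(k+5)/4$, which is less than $b_0=k$. Result \ref{R1} then gives the next two rows and the transition.

For $k\geq2$ we have $\chi(2)=2k-4\geq0$ and $b_2<2\leq b_1$. At the left end of $H$, where $b=2$ and $x^k=k/2-1$, both $w$ and $D$ tend to $1/\lambda_0$. This is the supremum of $w$ over all $x$. From there $D$ rises to $1/\lambda_2$ and falls to zero, while $w$ decreases. Comparison with the level $1/\lambda$ in (\ref{stable}) gives the last three rows.
\end{proof}

At $\lambda=\lambda_1$ or $\lambda_2$ two Davies points merge. At $\lambda=\lambda_0$ the inner Davies point reaches zero temperature. As an example, $\gamma=0.49$ gives $\lambda_2\simeq0.85$ and $\lambda_1\simeq0.87$.

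The transition does not depend on fractional powers of the weak field. For the family (\ref{delta}),
\[
\chi=-(1+1/\delta)b^2+(k+5)b-6 .
\]
When $k\delta<2$ this is negative at $b=0$ and at $b=k\delta$. It is positive in between exactly when its discriminant is positive and its vertex lies below $k\delta$. By Result \ref{R1}, the transition occurs if and only if
\begin{equation}
\gamma\delta<\tfrac12,\qquad (4\gamma+5)^2>24\,(1+1/\delta),\qquad 4\gamma(1+2\delta)>5 .
\end{equation}
For ${\cal L}=-\F(1+\beta\F)^{-\delta}$, which is analytic at $\F=0$, this reads $8/19<\delta<1/2$.

\medskip
We now compare with the plots of \cite{Redekar}, which lie on the line $\lambda=\sqrt2$, $\gamma\leq1$.

$\bullet$ The temperature is positive at all radii exactly when $k\geq2$ and $\lambda<\lambda_0$, or $k=2$ and $\lambda=1$. On $2<k<4$,
\[
\frac{d\ln\lambda_0}{dk}=-\frac{2}{k^2}\ln\Big(\frac k2-1\Big)>0 .
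\]
Also $\lambda_0\simeq1.406$ at $k=2.24$, and $\lambda_0=\frac98\,2^{1/3}\simeq1.417$ at $k=2.25$. The threshold $\gamma_0$ at which $\lambda_0=\sqrt2$ is therefore unique, and $0.56<\gamma_0<0.5625$. This explains the value $0.57$ observed in \cite{Redekar}.

$\bullet$ For $\gamma<\gamma_0$ there is exactly one Davies point. For $\gamma\geq1/2$ this is the last row of the table. For $\gamma_*<\gamma<1/2$, write $y=x^k$, so that
\[
D=\frac{x^{k-2}(3-k+3y)}{(1+y)^2}.
\]
Since $b_1>3/2$, we have $y<1$ at $x_1$. Hence $D(x_1)>(1+3y)/(1+y)^2>1$, that is, $\lambda_1<1$. The line $\lambda=\sqrt2$ thus misses the first-order transition. At $\gamma=1/2$ its Davies point is at $r_+=2^{-1/4}(1+\sqrt2)^{1/2}\simeq1.31$, inside the range reported in \cite{Redekar}.

$\bullet$ For $\gamma_0<\gamma\leq1$ there are exactly two Davies points. It suffices to show that $\max D=1/\lambda_2$ exceeds $1/\sqrt2$. For $k\leq3$ we have $D(1)=(6-k)/4\geq3/4$. For $3\leq k\leq4$ and $x=\sqrt2$ we have $y\geq2\sqrt2$, so $D\geq y(3y-1)/[2(1+y)^2]>0.72$. Below the inner Davies point $C_q<0$ although $T_H>0$.

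A positive temperature is thus not sufficient for stability, and a large $\gamma$ does not improve it as suggested in \cite{Redekar}. Stable BHs exist at every charge only when $\gamma<1/2$.

\subsection{Stability under charge exchange}

By (\ref{full}), a radius $x\in H$ carries a fully stable BH for some charge exactly when $\omega>0$. Since $N\omega=3(2-b)V-(6-b)$, the sign of $\omega$ is that of
\[
Y=W-xw\,\frac{6-b}{3(2-b)} .
\]
We have $Y\to0$ as $x\to\infty$, and direct differentiation gives
\begin{equation}\label{Ydot}
\dot Y=\frac{xw}{3(2-b)^2}\,\big[\,4\sigma-b(2-b)(4-b)\,\big].
\end{equation}
If the bracket is non-negative on $H$, then $Y\leq0$ and the theory has no fully stable BH. This applies to Born--Infeld theory (\ref{BI}). The model (\ref{lag}) behaves differently.

\begin{result}\label{R3}
The model (\ref{lag}) has fully stable BHs if and only if $\gamma<1/2$. In that range the fully stable radii at a given charge form either the empty set or a single interval $(x_e,x_g)$ that starts at the extremal radius. There is a threshold $\gamma_g$, with $7/16\leq\gamma_g<9/20$, such that:
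\begin{enumerate}
\item[(a)] for $\gamma<\gamma_g$ the interval is non-empty at every charge;
\item[(b)] for $\gamma_g<\gamma<1/2$ it is non-empty at all charges outside one closed interval, which has positive length and is bounded away from $0$ and $\infty$.
\end{enumerate}
\end{result}

\begin{proof}
\emph{Step 1: the sign of $Y$.} The bracket in (\ref{Ydot}) equals
\[
b\,[\,4k-7-(b-1)^2\,].
\]
For $k\geq2$ it is positive on $0<b<2$, so $Y<0$ and no BH is fully stable. For $k\leq7/4$ it is negative except at one point at most, so $Y>0$ everywhere.

For $7/4<k<2$ we have $(k-1)^2-(4k-7)=(2-k)(4-k)>0$. As $x$ grows, $Y$ therefore falls, rises, and falls to zero. It starts from $W(0)>0$, because $w$ is integrable at $0$ and $xw\to0$. Hence $\{Y\leq0\}$ is either empty or a compact interval in $(0,\infty)$.

\emph{Step 2: the threshold.} By (\ref{V}) and (\ref{model}), $b(k-b)\,dV/db=1+(b-1)V$. The function $V$ tends to $1$ as $b\to0$, whereas the homogeneous solution $1/(xw)$ is unbounded there. Hence
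\begin{equation}\label{series}
V=\sum_{n\geq0}c_nb^n,\qquad c_n=\prod_{j=1}^n\frac{j}{jk+1},\qquad 0<b<k .
\end{equation}
At fixed $b$ this decreases strictly with $k$. So if $Y\leq0$ somewhere for one value of $k$, then $Y<0$ somewhere for every larger $k<2$. Let $4\gamma_g$ be the infimum of the values of $k$ for which $Y\leq0$ somewhere. Step 1 gives $\gamma_g\geq7/16$.

At $k=9/5$ and $b=1$ the ratios $c_{n+1}/c_n$ are less than $5/9$, so
\[
V\leq1+c_1+c_2+c_3+\tfrac94c_4<1+0.3572+0.1553+0.0728+0.0799<\tfrac53 .
\]
This means $Y<0$ there. The inequality persists for slightly smaller $k$, so $\gamma_g<9/20$.

\emph{Step 3: for $k<2$, $\omega>0$ implies $\chi\leq0$.} Suppose $\chi>0$, and put $d=2-b$ and $u=1-b/k$. By (\ref{chi}) we have $-2b^2+7b-6>0$, so $0<d<1/2$. Also
\[
u=\frac{\sigma}{kb}>\frac{d(1+d)}{2(2-d)} .
\]
Since $k<2$ and $j^2\leq(j+\frac12)(j-\frac13)$ for $j\geq1$,
\[
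c_nk^n\leq\prod_{j=1}^n\frac{j}{j+\frac12}\leq\prod_{j=1}^n\frac{j-\frac13}{j}.
\]
The last product is the $n$th Taylor coefficient of $(1-v)^{-2/3}$. Taking $v=b/k$ in (\ref{series}) gives $V\leq u^{-2/3}$. Next,
\[
(1+d)^2(4+d)^3-108\,d(2-d)^2\geq(1+2d)(64+48d)-(432d-324d^2).
\]
The right side equals $64-256d+420d^2$, which is positive. Therefore
\[
V^3<\frac{4(2-d)^2}{d^2(1+d)^2}<\Big(\frac{4+d}{3d}\Big)^3 .
\]
This says $3(2-b)V<6-b$, so $\omega<0$.

\emph{Step 4: for $k<2$, $\omega>0$ implies $\dot U<0$.} With $K$ as in (\ref{K}), equations (\ref{V}) and (\ref{Ddot}) give
\[
\dot N=(1-b)N-K,\qquad \dot D=w\,(2-b-K).
\]
Put $z=(4-b)/N$, so that $U=D-(4-b)zw$. The derivative of $(4-b)zw$ is $w\,[(4-b)z-2Kz+Kz^2]$. Since $1-z=(2+\omega)/(4-b)$, we obtain
\[
\dot U=w\left[\,\omega-K\,\frac{(2+\omega)^2}{(4-b)^2}\right].
\]
If $\omega>0$, Step 3 gives $K=2-b-\chi\geq2-b$. Also $\omega<2-b<2$, and $\omega/(2+\omega)^2$ increases on $(0,2)$. Hence
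\[
\frac{\omega}{(2+\omega)^2}<\frac{2-b}{(4-b)^2}\leq\frac{K}{(4-b)^2},
\]
which gives $\dot U<0$.

\emph{Step 5: the stable set.} Fix $k<2$ and $\lambda$, and suppose that $x$ satisfies (\ref{full}). On $[x_e,x]$ we have $\lambda w\leq1$. At any point of this interval where $\lambda U>1$, it follows that $\omega>0$ and hence $\dot U<0$. So $\lambda U>1$ persists as we move down from $x$ to $x_e$. Thus all of $(x_e,x]$ is fully stable, and $Y(x_e)>0$.

Conversely, if $Y(x_e)>0$ then $\lambda U(x_e)>1$, and (\ref{full}) holds just above $x_e$. The fully stable set is open, and it is bounded because $U<D\to0$. It is therefore an interval $(x_e,x_g)$ when $Y(x_e)>0$, and empty otherwise.

Finally, $\lambda\mapsto x_e$ is an increasing bijection of $(0,\infty)$. Steps 1 and 2 now give (a) and (b), and they show that $Y(x_e)>0$ at large charge for every $k<2$.
\end{proof}

\section{Summary and Conclusion}

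We have obtained the local thermodynamic phase structure of magnetized BHs in the model (\ref{lag}) for all values of its parameters and of the charge. At fixed charge it is governed by the two exponents $\sqrt3-5/4$ and $1/2$ and by the explicit charges $\lambda_0$, $\lambda_1$, $\lambda_2$. Between these exponents there is a first-order line with a critical end point, and both phases are linearly stable outside the horizon. For $\gamma<1/2$, and only then, the model also has BHs that are stable under charge exchange. The plots of \cite{Redekar} correspond to the single line $\lambda=\sqrt2$, which does not meet the first-order transition. Result \ref{R1} decides whether this transition exists in any concave theory, by one inequality on its energy density.

All thermodynamic stability statements here are local. In asymptotically flat space a very large BH has negative heat capacity, so the phases found above are metastable in an infinite heat bath. The thresholds $\lambda_z$ and $\gamma_g$ have been characterized and bounded, but not expressed in closed form.

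\end{document}
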